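\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{assum}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\bb}{\mathbf b}
\newcommand{\bh}{\mathbf h}
\newcommand{\bi}{\mathbf i}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
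\newcommand{\bU}{\mathbf U}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\emp}{\operatorname{emp}}
\newcommand{\toP}{\stackrel{P}{\to}}
\newcommand{\eqD}{\stackrel{\mathcal D}{=}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{PageRank on directed configuration networks\\ beyond the contraction regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study generalized PageRank on the directed configuration model without assuming that the matrix of weights is a contraction. The empirical distribution of the ranks converges to a limit built from the stochastic fixed-point equation
$$\cX \eqD \cC\Big(\cQ+\sum_{j=1}^{\cN}\cX_j\Big)$$
whenever $E[\cN|\cC|^s]<1$ for some $0<s\le 2$, subject to moment conditions and a non-resonance condition. If $E[\cN|\cC|^s]>1$ for all $0\le s\le2$, the equation has no nonconstant solution. For Google's PageRank we prove convergence uniformly over all damping factors $c\in[0,1]$ under an $x\log x$ condition, which allows power law in-degrees of every index $\alpha>1$. Under mild assumptions on the out-degrees this condition is also necessary. When it fails, an explicit fraction of the total rank condenses on $o(n)$ nodes.

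\vspace{4mm}
\noindent{\em Keywords:} PageRank, directed configuration model, stochastic fixed-point equations, characteristic polynomial, stationary distribution, condensation.
\end{abstract}

\section{Introduction}

PageRank \cite{BP} scores the nodes of a directed network by solving a linear system. In the general form considered by Chen, Litvak and Olvera-Cravioto \cite{CLO}, each node $i$ has a weight $C_i$ and a personalization value $Q_i$, and the ranks satisfy
\begin{equation}\label{eq:system}
R_i=\sum_{j\to i}C_jR_j+Q_i,\qquad i=1,\dots,n,
\end{equation}
where the sum has one term for each edge pointing to $i$. Google's PageRank is the case $C_j=c/D_j$, $Q_i=1-c$, where $D_j$ is the out-degree and $c$ is the damping factor. Constant weights give Katz centrality.

The main theorem of \cite{CLO}, Theorem 6.4 there, states that on a directed configuration model (DCM) the rank of a random node converges to a sum of copies of the endogenous solution to a stochastic fixed-point equation (SFPE). This explains why PageRank inherits a power law from the in-degrees. The theorem assumes more than two moments for the out-degrees, asymptotic independence of the weights from the other attributes, and
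\begin{equation}\label{eq:contraction}
\max_{1\le i\le n}|C_i|D_i\le c\qquad\text{for a constant }c<1.
\end{equation}
Olvera-Cravioto \cite{O} removed the independence and reduced the moment assumptions to first moments. There are also versions for inhomogeneous random digraphs \cite{LO}, for graphs with a local weak limit \cite{GHL}, and for nonlinear recursions \cite{FLO}. All of these works pass from finitely many iterations to the fixed point by means of a contraction such as \eqref{eq:contraction}.

This leaves two questions. The first is how large the weights may be. Condition \eqref{eq:contraction} constrains the worst node, and it fails for Katz centrality as soon as the out-degrees are unbounded. The solvability of the SFPE, in contrast, is governed by averages.

The second question is what happens as $c\to1$, when PageRank approaches the stationary distribution of the random walk on the graph. For bounded degrees, Bordenave, Caputo and Salez \cite{BCS} found the limit law of the stationary distribution, and Caputo and Quattropani \cite{CQ} showed that PageRank is close to the stationary distribution whenever $c\to1$. The strongest result that we know is due to Cai, Caputo, Perarnau and Quattropani \cite{CCPQ}. It requires out-degrees between $2$ and a constant, and a bounded moment of order $2+\eta$ for the in-degrees. This excludes in-degrees like those of the Web, whose tail index is about $1.1$.

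We address both questions. For general weights we prove convergence over the range in which the SFPE has nontrivial solutions, apart from its boundary, under moment and non-resonance conditions. For Google's PageRank we find the condition under which convergence is uniform in $c\in[0,1]$, and we determine the limit when the condition fails. In particular, first moments suffice for each fixed $c<1$, but they do not suffice uniformly in $c$.

\section{Overview of the paper}

\subsection{An overview of the main results}

Let $(\cN_0,\cQ_0)$ be the limiting in-degree and personalization value of a uniformly chosen node. Let $(\cN,\cQ,\cC)$ be the limiting in-degree, personalization value and weight of a node chosen proportionally to its out-degree. Following \cite{O}, we describe the limiting rank by
\begin{equation}\label{eq:SFPE}
\cR^*=\cQ_0+\sum_{j=1}^{\cN_0}\cX_j,\qquad\qquad \cX\eqD\cC\Big(\cQ+\sum_{j=1}^{\cN}\cX_j\Big),
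\end{equation}
where the $\cX_j$ are i.i.d.\ copies of $\cX$, independent of the other variables. Put $\rho_s=E[\cN|\cC|^s]$. In informal terms, the results are the following.

\begin{enumerate}
\item Theorem \ref{T.Main} replaces \eqref{eq:contraction} by the condition that $\rho_s<1$ for some $s\in(0,2]$. The weights may be unbounded and of either sign, and the matrix iterations may diverge. Proposition \ref{P.Optimal} shows that nothing beyond the boundary of this range is possible.

\item Theorem \ref{T.Uniform} shows that Google's PageRank converges in the Kantorovich--Rubinstein distance, uniformly in $c\in[0,1]$, if the in-degrees $N_i$ are such that $N_i\log N_i$ is uniformly integrable. The out-degrees need only a first moment and may take the values $0$ and $1$.

\item Theorem \ref{T.Cond} drops the $x\log x$ condition, for out-degrees at least $2$. Along any sequence $c_n\to1$, a fraction $1-\theta_n$ of the rank sits on $o(n)$ nodes, and the rank of a typical node is multiplied by $\theta_n$. For $c_n=1$, with $\cD_0$ the limiting out-degree,
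$$\theta_n=\exp\left\{-\frac{n^{-1}\sum_iN_i\log N_i-E[\cN_0\log\cN_0]}{E[\cN_0\log\cD_0]}\right\}+o(1)$$
if $E[\cN_0\log\cN_0]<\infty$, and $\theta_n=0$ otherwise.
\end{enumerate}

\subsection{Methodology}

We solve \eqref{eq:system} by Cramer's rule instead of by iteration. There are three steps.

\begin{enumerate}
\item {\em Moments of determinants} (Section \ref{S.Moments}). The numerator and denominator in Cramer's rule are polynomials in a scaling parameter $z$. We bound the $s$th moment of their $k$th coefficients by $\rho_{n,s}^k$ times a polynomial in $k$, where $\rho_{n,s}$ is the empirical version of $\rho_s$. The bound holds for every degree sequence and every $k$, so long paths in the graph need no separate treatment.

\item {\em Zeros of the denominator} (Section \ref{S.Zeros}). The denominator can be small only if the graph has a cycle whose weight, after scaling by $z$, is close to one.

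\item {\em Convergence to a weighted branching process} (Sections \ref{S.Main} and \ref{S.Damping}). After the first two steps only finitely many coefficients matter, and these are determined by the local limit of the graph.
\end{enumerate}

The study of a spectrum through the tightness of $\det(I-zM)$ and the limits of traces is due to Bordenave, Chafa\"\i\ and Garc\'\i a-Zelada \cite{BCG}. It was adapted to sparse matrices by Coste \cite{C2} and to sums of permutations by Coste, Lambert and Zhu \cite{CLZ}, and our second step follows their scheme. The first step uses the irreducibility of the exterior powers of the standard representation, which Hall, Puder and Sawin \cite{HPS} used to study expected characteristic polynomials. What we add is a bound for fractional moments and arbitrary degrees that also covers the numerator. The longer proofs are collected in Section \ref{S.Proofs}.

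\section{The directed configuration model}

An {\em extended bi-degree sequence} assigns to each node $i\in\{1,\dots,n\}$ the attributes $(N_i,D_i,C_i,Q_i)$, where $N_i,D_i$ are nonnegative integers, $C_i,Q_i$ are real, and $L=L_n:=\sum_iN_i=\sum_iD_i$. The attributes may depend on $n$. Node $i$ receives $N_i$ inbound and $D_i$ outbound stubs, and the DCM pairs outbound with inbound stubs by a uniformly random bijection. Self-loops and multiple edges are kept.

We take the attributes to be deterministic. Random attributes for which the limits below hold in probability, and the bounds with probability tending to one, are covered by conditioning and passing to subsequences.

\begin{assum}\label{A.Basic}
The empirical distribution of $(N_i,D_i,C_i,Q_i)$ converges weakly to the law of a vector $(\cN_0,\cD_0,\cC_0,\cQ_0)$, and $L_n/n\to\nu:=E[\cN_0]=E[\cD_0]\in(0,\infty)$.
\end{assum}

The law of $(\cN,\cQ,\cC)$ is defined by $E[g(\cN,\cQ,\cC)]=E[\cD_0\,g(\cN_0,\cQ_0,\cC_0)]/\nu$. For $s>0$ let
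$$\rho_{n,s}=\frac1L\sum_{i=1}^nN_iD_i|C_i|^s,\qquad \rho_s=E[\cN|\cC|^s].$$
Let also $\rho_0=E[\cN1(\cC\ne0)]$, and $\rho=E[\cN\cC]$ when this exists.

For a vector $\by$ indexed by nodes or stubs, $\av{\by}$ is the average of its entries, $\emp(\by)$ is their empirical distribution, and $\|\by\|_s^s=\sum_j|y_j|^s$. A sequence of such vectors is {\em uniformly integrable} (UI) if $\|\by\|_1=O(n)$ and $\sum_{j\in B_n}|y_j|=o(n)$ whenever $|B_n|=o(n)$. If the vectors depend on the pairing, we require this for every choice of pairings. For nonnegative vectors with a weakly convergent empirical distribution, UI is equivalent to convergence of the mean to the finite mean of the limit. Thus $(N_i)$ and $(D_i)$ are UI. Weak convergence and UI together give convergence in the Kantorovich--Rubinstein distance $d_1$.

We write $(L)_k=L!/(L-k)!$ and $0\log0=0$. The letter $K$ denotes a constant that does not depend on $n$ or $k$, and ``whp'' means with probability tending to one.

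Consider the tree in which the root has attributes $(\cN_0,\cQ_0)$, the other nodes $\bi$ have i.i.d.\ attributes $(\cN_\bi,\cQ_\bi,\cC_\bi)$ distributed as $(\cN,\cQ,\cC)$, and $\bi$ has children $(\bi,1),\dots,(\bi,\cN_\bi)$. The following fact is standard; see \cite{GHL,O}.

\begin{lemma}\label{L.Local}
Under Assumption \ref{A.Basic}, for fixed $m$, the inbound neighborhoods of depth $m$ of two independent uniform nodes, with their attributes, converge in distribution to two independent copies of the first $m$ generations of the tree. The exploration from a uniform inbound stub converges in the same way to the subtree of a child of the root.
\end{lemma}

\begin{proof}
Pair the inbound stubs one at a time. As $\max_iD_i=o(n)$, during any bounded number of steps each pairing reaches a new node whp, and the conditional law of its attributes converges to that of $(\cN,\cQ,\cC)$. The first $m$ generations of the tree are a.s.\ finite.
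\end{proof}

By the second moment method, the empirical distribution of any fixed continuous function of these neighborhoods therefore converges weakly, in probability.

\section{Spectral ranking algorithms}

\subsection{The rank vector in terms of stubs}

Let $M_{ij}$ be $C_i$ times the number of edges from $i$ to $j$, so that \eqref{eq:system} reads $\bR=\bR M+\bQ$ for row vectors. We separate the randomness from the attributes using two $L\times L$ matrices. For an outbound stub $e$ and an inbound stub $f$, let $\Pi_{ef}=1$ if they are paired, and let $A_{fe}=C_i$ if both belong to node $i$. All other entries are zero. Then $\Pi$ is a uniform permutation matrix and $A$ is deterministic.

Let $\one$ be the row vector of $L$ ones. For an outbound stub $e$ and an inbound stub $f$ of node $i$, put
$$b_e=C_iQ_i,\qquad h_e=C_iN_i,\qquad u_f=C_iD_i,$$
so that $\bh=\one A$ and $\bu=A\one^T$. If $\by$ is indexed by inbound stubs, $\by(i)$ denotes the sum of its entries over the stubs of $i$. Given a solution $\bR$, set $X_e=C_iR_i$ and $\bY=\bX\Pi$. Then
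\begin{equation}\label{eq:flow}
\bX=\bb+\bY A,\qquad R_i=Q_i+\bY(i).
\end{equation}

Let $\Pi_0=\Pi-\one^T\one/L$ be the centered matrix. Given $s\in(0,2]$, set $\Pi_*=\Pi$ if $s\le1$ and $\Pi_*=\Pi_0$ if $s>1$. Define
$$\chi_n(z)=\det(I-zA\Pi_*),\qquad G(z)=\Pi_*(I-zA\Pi_*)^{-1}.$$
The Taylor coefficients of $G$ are $G_k=\Pi_*(A\Pi_*)^k$. Their uncentered versions are $\tilde G_k=\Pi(A\Pi)^k$. The entries of $\chi_nG$ are polynomials in $z$.

We can write $A=A_1A_2$ and $M=A_2\Pi A_1$, where $A_1$ is the incidence matrix of inbound stubs and nodes. Hence $\det(I-zM)=\det(I-zA\Pi)$, which is $\chi_n(z)$ if $s\le 1$. If $s>1$, the formula for a rank-one perturbation gives
\begin{equation}\label{eq:rankone}
\det(I-zM)=\det(I-zA\Pi)=\chi_n(z)\Big(1-z\av{\bh}-\frac{z^2}{L}\,\bh G(z)\bu\Big).
\end{equation}

\subsection{Moments of determinants}\label{S.Moments}

The next estimate takes the place of the contraction. We write $[z^k]$ for the coefficient of $z^k$.

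\begin{prop}\label{P.Moments}
Let $s\in(0,2]$. For every extended bi-degree sequence with $L\ge1$, every deterministic row vector $\bw$ and column vector $\by$, and every $k\ge0$,
\begin{align}
E\big|[z^k]\chi_n\big|^s&\le(k+1)\rho_{n,s}^k,\label{eq:mom1}\\
E\big|[z^k](\chi_n\bw G\by)\big|^s&\le(k+2)^5\rho_{n,s}^k\,\|\bw\|_s^s\|\by\|_s^s/L,\label{eq:mom2}\\
E\big\|[z^k](\chi_n\bw G)\big\|_s^s&\le(k+2)^5\rho_{n,s}^k\,\|\bw\|_s^s.\label{eq:mom3}
\end{align}
\end{prop}

The proof is in Section \ref{S.ProofMoments}. If $r^s\limsup_n\rho_{n,s}<1$, these bounds can be summed over $k$ to control the three polynomials on $|z|\le r$. One uses Minkowski's inequality for $s>1$ and subadditivity for $s\le1$.

\subsection{Cycles and the zeros of the denominator}\label{S.Zeros}

A {\em cycle} $\gamma$ is a directed cycle through distinct nodes, regarded as a set of pairs of stubs. Its length is $|\gamma|$ and its weight $C_\gamma$ is the product of the weights of its nodes. Let $t_i=N_iD_i|C_i|^s$, and let $e_k$ be the $k$th elementary symmetric polynomial. At most $L$ of the $t_i$ are nonzero, so Maclaurin's inequality gives
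\begin{equation}\label{eq:maclaurin}
e_k(t_1,\dots,t_n)\le\binom Lk\rho_{n,s}^k.
\end{equation}
Any $k$ disjoint pairs of stubs are all present with probability $1/(L)_k$. Therefore
\begin{equation}\label{eq:cycles}
E\Big[\sum_{|\gamma|=k}k|C_\gamma|^s\Big]=\frac{k!\,e_k(t_1,\dots,t_n)}{(L)_k}\le\rho_{n,s}^k.
\end{equation}

\begin{lemma}\label{L.Zeros}
Suppose Assumption \ref{A.Basic} holds, $s\in(0,2]$, $\rho_{n,s}\to\rho_s$, and $r>1$ satisfies $r^s\rho_s<1$. If $s>1$, suppose also that $\rho_{n,1}=O(1)$. Let $\mathcal Z$ be a compact subset of $\{|z|<r\}$, let $0<\eta<1$, and let $E_n$ be the event that $|1-C_\gamma z^{|\gamma|}|\ge\eta$ for all cycles $\gamma$ and all $z\in\mathcal Z$. Then
$$\lim_{\delta\downarrow0}\limsup_{n\to\infty}P\Big(E_n,\ \min_{\mathcal Z}|\chi_n|<\delta\Big)=0.$$
\end{lemma}

The proof is in Section \ref{S.ProofZeros}.

\section{Convergence to a weighted branching process}\label{S.Main}

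\subsection{The stochastic fixed-point equation}

For a continuous function $\phi$ and a node $\bi$ of the tree other than the root, define
\begin{equation}\label{eq:V}
\cV^{(0)}_\bi=\phi(\cN_\bi,\cQ_\bi,\cC_\bi),\qquad \cV^{(k)}_\bi=\cC_\bi\sum_{j=1}^{\cN_\bi}\cV_{(\bi,j)}^{(k-1)}.
\end{equation}
We omit $\bi$ for a generic copy. Suppose $w_e=\phi(N_i,Q_i,C_i)$ for each outbound stub $e$ of each node $i$. By Lemma \ref{L.Local}, the entry of $\bw\tilde G_k$ at a uniform inbound stub converges in distribution to $\cV^{(k)}$. Likewise, $(\bw\tilde G_k)(i)$ at a uniform node converges to $\sum_{j\le\cN_0}\cV_j^{(k)}$.

Suppose now that $\rho_s<1$ and $E|\cC\cQ|^s<\infty$. If $s>1$, suppose also that $E|\cC\cN|^s<\infty$ and $\rho\ne1$. Set
\begin{equation}\label{eq:x}
x=\begin{cases}0,&s\le1,\\ E[\cC\cQ]/(1-\rho),&s>1,\end{cases}\qquad\qquad \phi(N,Q,C)=C(Q+xN)-x.
\end{equation}
The variable $\cV^{(k)}$ is a sum of terms $\Lambda_\bi\cV^{(0)}_\bi$ over the $k$th generation of a subtree, where $\Lambda_\bi$ is the product of the weights of the strict ancestors of $\bi$ in that subtree. We have $E\sum_\bi|\Lambda_\bi|^s=\rho_s^k$. Given the earlier generations, the $\cV_\bi^{(0)}$ are i.i.d., and they are centered if $s>1$. The inequality of von Bahr and Esseen \cite{vBE} states that $E|\sum\xi_j|^s\le2\sum E|\xi_j|^s$ for independent centered variables and $1\le s\le2$. Together with subadditivity for $s\le1$, it gives
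\begin{equation}\label{eq:Vbound}
E|\cV^{(k)}|^s\le2\rho_s^k\,E|\cV^{(0)}|^s.
\end{equation}
Hence $\cX_\bi:=x+\sum_{k\ge0}\cV_\bi^{(k)}$ converges a.s., and \eqref{eq:V} shows that it solves the SFPE in \eqref{eq:SFPE}. We define $\cR^*$ using this solution. For $s\le1$ it is the endogenous solution used in \cite{CLO,O}.

\subsection{Main result}

\begin{theo}\label{T.Main}
Suppose Assumption \ref{A.Basic} holds and, for some $s\in(0,2]$:
\begin{enumerate}
\item[(a)] $\rho_{n,s}\to\rho_s<1$.
\item[(b)] $\sum_iD_i|C_iQ_i|^s=O(n)$. If $s>1$, also $\sum_iD_i|C_iN_i|^s=O(n)$.
\item[(c)] $P(\cN_1\cdots\cN_k>0,\ \cC_1\cdots\cC_k=1)=0$ for all $k\ge1$, where the $(\cN_j,\cC_j)$ are i.i.d.\ copies of $(\cN,\cC)$. If $s>1$, also $\rho\ne1$.
\end{enumerate}
Then whp the system \eqref{eq:system} has a unique solution $\bR$, and $\emp(\bR)$ converges weakly, in probability, to the law of $\cR^*$. In particular, the rank of a uniformly chosen node converges in distribution to $\cR^*$.
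\end{theo}

We call (c) the non-resonance condition.

\begin{proof}
{\em The denominator.} By (a), the measures $\lambda_n=L^{-1}\sum_it_i\delta_{C_i}$ converge weakly to the finite measure $\lambda=E[\cN|\cC|^s1(\cC\in\cdot)]$. For $\eta\le1/2$, the expected number of cycles of length $k$ with $|1-C_\gamma|\le\eta$ is at most
$$2^s\frac{L^k}{(L)_k}\,\lambda_n^{\otimes k}\{|1-x_1\cdots x_k|\le\eta\}.$$
By (c), this tends to zero as $n\to\infty$ and then $\eta\downarrow0$. The expected number is also at most $2^s\rho_{n,s}^k$ by \eqref{eq:cycles}, so we may sum over $k$. If $s>1$, then $\rho_{n,1}=\|\bh\|_1/L$ is bounded by (b). Lemma \ref{L.Zeros} with $\mathcal Z=\{1\}$ now shows that
\begin{equation}\label{eq:denominator}
1/\chi_n(1)=O_P(1).
\end{equation}

{\em Removing the mean.} Let $\bw=\bb+x\bh-x\one$, the vector that corresponds to $\phi$ in \eqref{eq:x}. By (b), $\|\bw\|_s^s=O(n)$. Let $F$ be a uniform inbound stub, independent of the pairing. We claim that $I-M$ is invertible whp, and that for fixed $k$,
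\begin{equation}\label{eq:claim}
Y_F=x+(\bw G(1))_F+o_P(1),\qquad (\bw G_k)_F=(\bw\tilde G_k)_F+o_P(1).
\end{equation}
For $s\le1$ this follows at once from \eqref{eq:flow} and \eqref{eq:denominator}, with no error terms.

Let $s>1$. Then $\av{\bb}\to E[\cC\cQ]$ and $\av{\bh}\to\rho$ by (b), so $\av{\bw}\to0$. Moreover,
$$\|\bu\|_s^s\le L\rho_{n,s}(\max_iD_i)^{s-1}=o(L^s).$$
By \eqref{eq:mom1}, each Taylor coefficient of $1/\chi_n$ is tight. Thus \eqref{eq:mom2} and \eqref{eq:denominator} give, for $\bv\in\{\bb,\bh,\bw\}$ and fixed $k$,
\begin{equation}\label{eq:scalar}
\bv G(1)\bu/L\toP0,\qquad \bv G_k\bu/L\toP0.
\end{equation}
By \eqref{eq:rankone}, $\det(I-M)=\chi_n(1)(1-\rho+o_P(1))$, which is nonzero whp. Let $\hat x=\av{\bX}$. Since $\bY=\hat x\one+\bX\Pi_0$, equation \eqref{eq:flow} yields
\begin{equation}\label{eq:solve}
\bY=\hat x\one+(\bb+\hat x\bh)G(1),\qquad \hat x=\av{\bb}+\hat x\av{\bh}+(\bb+\hat x\bh)G(1)\bu/L.
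\end{equation}
The second identity and \eqref{eq:scalar} give $\hat x\toP x$. Also $\one G(1)=0$, and $(\bh G(1))_F$ is tight by \eqref{eq:mom3} and \eqref{eq:denominator}. This proves the first part of \eqref{eq:claim}. For the second part, induction on $k$ gives
$$\bw G_k=\bw\tilde G_k-\av{\bw}\,\one(A\Pi)^k-\sum_{j=1}^k\frac{\bw G_{j-1}\bu}{L}\,\one(A\Pi)^{k-j}.$$
The scalar factors tend to zero in probability, and $(\one(A\Pi)^j)_F$ is tight by Lemma \ref{L.Local}.

{\em Finitely many terms.} Write $\chi_n(z)=\sum_k\chi_{n,k}z^k$ and $\chi_n(z)\bw G(z)=\sum_k\bU_kz^k$. Since $\bU_k=\sum_{j\le k}\chi_{n,j}\bw G_{k-j}$,
\begin{equation}\label{eq:remainder}
\chi_n(1)\Big(\bw G(1)-\sum_{k\le m}\bw G_k\Big)=\sum_{k>m}\bU_k-\sum_{k\le m}\bw G_k\sum_{j>m-k}\chi_{n,j}.
\end{equation}
Fix $\vartheta\in(\rho_s^{1/s},1)$ and $y\ge1$. Consider the event that $|\chi_{n,k}|$ and $|(\bU_k)_F|$ are at most $y\vartheta^k$ for all $k$, and that $|(\bw G_k)_F|\le y\vartheta^k$ for $k\le m$. By \eqref{eq:mom1}, \eqref{eq:mom3}, \eqref{eq:Vbound}, \eqref{eq:claim} and Markov's inequality, it has probability at least $1-Ky^{-s}-o(1)$, with $K$ independent of $m$ and $y$. On this event, the entry at $F$ of \eqref{eq:remainder} has modulus at most $(m+2)y^2\vartheta^{m+1}/(1-\vartheta)$.

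By \eqref{eq:denominator} and \eqref{eq:claim}, the vector $\Delta=\bY-x\one-\sum_{k\le m}\bw\tilde G_k$ therefore satisfies
$$\lim_{m\to\infty}\limsup_{n\to\infty}P(|\Delta_F|>\eps)=0\qquad\text{for all }\eps>0.$$
For a uniform node $i$ and any $l\ge1$, we have $P(|\Delta(i)|>l\eps)\le P(N_i>l)+(L/n)P(|\Delta_F|>\eps)$. So, as $n\to\infty$ and then $m\to\infty$, the rank $R_i$ is approximated in probability by
$$Q_i+xN_i+\sum_{k\le m}(\bw\tilde G_k)(i).$$
By Lemma \ref{L.Local}, the empirical distribution of these values converges to the law of $\cQ_0+\sum_{j\le\cN_0}(x+\sum_{k\le m}\cV_j^{(k)})$. This variable tends a.s.\ to $\cR^*$ as $m\to\infty$.
\end{proof}

\begin{remark}
Under Assumption \ref{A.Basic}, condition \eqref{eq:contraction} and $\sum_i|Q_i|=O(n)$ imply (a)--(c) with $s=1$. Indeed, $t_i\le cN_i$ is then UI, $\rho_1\le c$ and $|\cC|\le c$. After passing to subsequences along which the attributes converge jointly, Theorem \ref{T.Main} thus contains the weak convergence on the DCM proved in \cite{CLO} and \cite{O}.
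\end{remark}

\subsection{Optimality of the range}

The exponent $2$ is a familiar barrier for real solutions of the smoothing transform; see \cite{AM}. In Section \ref{S.ProofOptimal} we prove the following version, which needs no integrability.

\begin{prop}\label{P.Optimal}
If $\rho_s\in(1,\infty]$ for all $s\in[0,2]$, then every solution of the SFPE in \eqref{eq:SFPE} is a.s.\ constant. In particular, there is no solution unless $\cC(\cQ+x\cN)=x$ a.s.\ for some real $x$.
\end{prop}

\begin{example}
Consider Katz centrality, $C_i=z$ and $Q_i=1$, with $\sum_iD_iN_i^2=O(n)$ and $\mu=E[\cN]>1$. Condition \eqref{eq:contraction} requires $|z|<1/\max_iD_i$. Theorem \ref{T.Main} applies to every real $z\ne1/\mu$ with $|z|<1/\sqrt\mu$, and Proposition \ref{P.Optimal} applies when $|z|>1/\sqrt\mu$.
\end{example}

\begin{remark}
(i) Neither part of (c) can be dropped. Let $N_i=D_i=Q_i=1$, with half of the weights equal to $0$ and half equal to $1$. Then $\rho_s=1/2$, but with probability bounded away from zero there is a self-loop of weight $1$, and \eqref{eq:system} has no solution. If $N_i=D_i=2$, $C_i=1/2$ and $Q_i=1$, then $\rho_2=1/2$ and $\rho=1$, and summing \eqref{eq:system} over $i$ gives $0=n$.

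(ii) The inequality in (a) cannot be made weak. Let $\cN=2$, $\cC=2^{-1/2}$, and $\cQ=\pm1$ with equal probabilities, so that $\rho_2=1$. Iterating the SFPE $k$ times expresses $\cX$ as a sum of two independent variables, one of which is asymptotically normal with variance $k/2$. Hence there is no solution.

(iii) We do not classify the boundary case $\inf_{s\le2}\rho_s=1$. Also, Proposition \ref{P.Optimal} concerns the SFPE only, and it does not describe the ranks on the graph in that regime.
\end{remark}

\section{PageRank with a damping factor close to one}\label{S.Damping}

Google's PageRank at $c=1$ is typically the resonant case $\rho=1$, so it must be normalized. In this section we keep the damping factor outside the weights.

\begin{assum}\label{A.Google}
Assumption \ref{A.Basic} holds, with $C_i=1/D_i$ if $D_i\ge1$ and $C_i=0$ otherwise. The $Q_i$ are nonnegative and $\av{\bQ}\to E[\cQ_0]=1$. Moreover, $E[\cQ_01(\cD_0\ge1)]>0$ and $E[\cN_01(\cD_0\ne1)]>0$.
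\end{assum}

The last two conditions say that $\beta:=E[\cC\cQ]>0$ and $\rho_2<1$. Since $t_i\le N_i$ for $s\ge1$, we also have $\rho\le1$ and $\rho_{n,s}\to\rho_s$ for $s\in[1,2]$.

A {\em sink} is a cycle all of whose nodes have out-degree one. Sinks trap rank as $c\to1$ (see \cite{BSV}), but they have no edges to other nodes and do not influence their ranks. By \eqref{eq:cycles}, the expected number of nodes on sinks is bounded. For $c<1$, define $\hat\bR(c)$ by taking $\bQ(I-cM)^{-1}$, setting the entries on sinks to zero, and rescaling to average one. This is possible whp. The entries are bounded rational functions of $c$, and we let $\hat\bR(1)$ be the limit as $c\uparrow1$.

If there are no sinks, $\hat\bR(c)/n$ is the usual PageRank, in which a surfer at a node of out-degree zero jumps according to $\bQ$. If all $D_i\ge2$, then $\hat\bR(1)/n$ is a stationary distribution of the random walk on the graph.

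\subsection{Uniform convergence}

Let $\cV_b^{(k)}$ and $\cV_h^{(k)}$ be given by \eqref{eq:V} with $\phi=CQ-\beta$ and $\phi=CN-\rho$, respectively. Put
$$a_c=\frac{1-c\rho}{1-c\rho+c\nu\beta},\qquad x_c=\frac{c\beta}{1-c\rho+c\nu\beta},$$
the solution of $a+\nu x=1$ and $x=c(a\beta+x\rho)$. When $\rho=1$ and $\cD_0\ge1$ these are $1-c$ and $c/\nu$. Define
\begin{equation}\label{eq:Rc}
\cX(c)=x_c+\sum_{k\ge0}c^{k+1}\big(a_c\cV_b^{(k)}+x_c\cV_h^{(k)}\big),\qquad \cR^*(c)=a_c\cQ_0+\sum_{j=1}^{\cN_0}\cX_j(c).
\end{equation}
To check convergence, let $\psi$ be $\cC\cQ$ or $\cC\cN$, fix $r>1$ with $r\rho_2<1$, and split $\psi$ at the level $r^k$. A first moment bound for the large part and a second moment bound for the small part give
$$E|\cV^{(k)}|\le2E[\psi1(\psi>r^k)]+\big((r\rho_2)^kE[\psi]\big)^{1/2}.$$
This is summable if $E[\psi\log^+\psi]<\infty$, the classical condition for branching martingales \cite{B}. Under that condition $c\mapsto\cR^*(c)$ is continuous in $L^1$ on $[0,1]$ and has mean one. Also, $\cX(c)$ solves the SFPE with $(\cC,\cQ)$ replaced by $(c\,\cC,a_c\cQ)$.

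\begin{theo}\label{T.Uniform}
Suppose Assumption \ref{A.Google} holds, and that $(Q_i\log^+Q_i)$ and $(N_i\log^+(C_iN_i))$ are UI. Then
$$\sup_{0\le c\le1}d_1\big(\emp(\hat\bR(c)),\ \mathrm{law}(\cR^*(c))\big)\toP0.$$
\end{theo}

The proof is in Section \ref{S.ProofUniform}. The condition on the in-degrees holds if $(N_i\log N_i)$ is UI, and hence if $\sum_iN_i^{1+\eps}=O(n)$ for some $\eps>0$.

\begin{remark}
Suppose $D_i\ge d\ge2$ for all $i$. Then $\bu=\one^T$, and \eqref{eq:rankone} becomes $\det(I-zM)=(1-z)\chi_n(z)$. As $C_\gamma\le d^{-|\gamma|}$, Lemma \ref{L.Zeros} with $s=2$ shows that whp the eigenvalue $1$ of $M$ is simple and all others have modulus at most $\max\{\sqrt{\rho_2},1/d\}+o(1)$. So the stationary distribution is unique whp. This eigenvalue bound is due to Coste \cite{C1} for bounded degrees, while here first moments suffice. See Bordenave and Zhu \cite{BZ} for this form of it and for a lower bound.
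\end{remark}

\subsection{Condensation}

We now drop the $x\log x$ conditions. Assume that all $D_i\ge2$ and that $(N_i\log D_i)$ is UI. The latter holds, for instance, if the out-degrees are bounded or if $\sum_iN_iD_i=O(n)$. Let
$$H=E[\cN_0\log\cD_0]/\nu\in[\log2,\infty).$$
Given $c_n\in[0,1]$, let $T_n$ have the law $P(T_n=t)=(1-c_n)c_n^t$ for $t\ge0$, with $T_n=\infty$ if $c_n=1$. If $E[\cN_0\log\cN_0]<\infty$, define
\begin{equation}\label{eq:theta}
\theta_n(t)=\exp\Big\{\frac{E[\cN_0\log\cN_0]}{\nu H}-\frac1L\sum_{i=1}^nN_i\min\Big(t,\frac{\log N_i}H\Big)\Big\},\qquad\theta_n=E[\theta_n(T_n)].
\end{equation}
In this case $\cR^*(1)$ is well defined, because $a_1=0$. If $E[\cN_0\log\cN_0]=\infty$, set $\theta_n=0$ and read $\theta_n\cR^*(1)$ as zero.

\begin{theo}\label{T.Cond}
Suppose Assumption \ref{A.Google} holds, all $D_i\ge2$, and $(N_i\log D_i)$ is UI. Let $c_n\in[0,1]$ tend to $1$. Then the L\'evy distance between $\emp(\hat\bR(c_n))$ and the law of $\theta_n\cR^*(1)$ tends to zero in probability. Moreover, there are random sets of nodes $S_n$ with $E|S_n|=o(n)$ and
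$$\frac1n\sum_{i\in S_n}\hat R_i(c_n)=1-\theta_n+o_P(1).$$
\end{theo}

The proof is in Section \ref{S.ProofCond}. The formula reflects the fact that rank passing through a node of large in-degree $N$ needs about $(\log N)/H$ steps to spread out again.

\begin{cor}
Under the hypotheses of Theorem \ref{T.Cond}, $\emp(\hat\bR(1))$ converges in $d_1$, in probability, to a deterministic law if and only if $(N_i\log N_i)$ is UI.
\end{cor}

\begin{proof}
Take $c_n=1$. By \eqref{eq:theta}, $(N_i\log N_i)$ is UI exactly when $\theta_n\to1$. In that case we have weak convergence of laws on $[0,\infty)$ with mean one to a law with mean one, hence convergence in $d_1$. Conversely, convergence in $d_1$ forces $o_P(n)$ nodes to have total rank $o_P(n)$, so $\theta_n\to1$.
\end{proof}

\begin{example}
Let $D_i=2$ and $Q_i=1$ for all $i$, and fix $a>0$. Give one node in-degree $\lfloor aL/\log_2n\rfloor$ and all others in-degree $1$ or $2$. The local limit is the binary tree, so for each fixed $c<1$ the rank of a typical node tends to $1$. If instead $(1-c_n)\log_2n\to\lambda\in[0,\infty)$, Theorem \ref{T.Cond} shows that it tends to
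$$\frac{\lambda+ae^{-(\lambda+a)}}{\lambda+a}<1.$$
At $c=1$ the limit is $e^{-a}$. Thus a single node, receiving a vanishing fraction of the edges, changes the rank of almost every other node.
\end{example}

\section{Proofs}\label{S.Proofs}

\subsection{Proof of the moment bounds}\label{S.ProofMoments}

For sets $I,J$ of $k$ indices, $\Pi_{I,J}$ denotes the submatrix with rows $I$ and columns $J$.

\begin{lemma}\label{L.Minors}
For $s\in(0,2]$, $1\le k\le L$ and any complex numbers $B(I,J)$,
$$E\Big|\sum_{|I|=|J|=k}B(I,J)\det(\Pi_*)_{I,J}\Big|^s\le(k+1)\binom Lk^{-1}\sum_{I,J}|B(I,J)|^s.$$
\end{lemma}

\begin{proof}
The minor $\det\Pi_{I,J}$ equals $\pm1$ with probability $\binom Lk^{-1}$ and vanishes otherwise. This settles $s\le1$ by subadditivity. For $\Pi_0$ we prove the inequality with exponents $1$ and $2$. The Riesz--Thorin theorem then gives it for all exponents in between.

Since $\Pi_0-\Pi$ has rank one, $\det(\Pi_0)_{I,J}-\det\Pi_{I,J}$ is $1/L$ times a signed sum of $k^2$ minors of $\Pi$ of order $k-1$. Hence
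$$E|\det(\Pi_0)_{I,J}|\le\binom Lk^{-1}+\frac{k^2}L\binom L{k-1}^{-1}\le(k+1)\binom Lk^{-1},$$
which gives the exponent $1$.

For the exponent $2$ we may assume $k<L$, because $\det\Pi_0=0$. Let $W\subset\mathbb C^L$ be the space of vectors with zero sum. The matrix $\Pi_0$ acts on $W$ as the standard representation of the symmetric group, and it vanishes on $W^\perp$. So its matrix of $k\times k$ minors acts on $\bigwedge^kW$ as the $k$th exterior power $\varrho$ of that representation, and vanishes on the orthogonal complement. The unitary representation $\varrho$ is irreducible \cite[Proposition 3.12]{FH}, of dimension $\binom{L-1}k$. The sum in the lemma equals $\tr(B'\varrho(\Pi))$, where $B'$ is the compression of the transpose of $B$ to $\bigwedge^kW$. By Schur's orthogonality relations, its second moment is
$$\binom{L-1}k^{-1}\|B'\|_{\rm HS}^2\le\frac L{L-k}\binom Lk^{-1}\sum_{I,J}|B(I,J)|^2.$$
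Finally, $L/(L-k)\le k+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P.Moments}]
The matrix $A$ is block diagonal, with a constant block for each node. A minor $\det A_{J,I}$ therefore vanishes unless $J$ and $I$ each contain one stub from the same $k$ distinct nodes. In that case it is, up to sign, the product of their weights. Thus
\begin{equation}\label{eq:Aminors}
\sum_{|I|=|J|=k}|\det A_{J,I}|^s=e_k(t_1,\dots,t_n)\le\binom Lk\rho_{n,s}^k.
\end{equation}
By the Cauchy--Binet formula, $[z^k]\chi_n=(-1)^k\sum_{I,J}\det A_{J,I}\det(\Pi_*)_{I,J}$. So \eqref{eq:mom1} follows from Lemma \ref{L.Minors}.

For \eqref{eq:mom2}, use the identity
$$\chi_n(z)\,\bw G(z)\by=\det(I-zA\Pi_*)-\det\big(I-(zA+\by\bw)\Pi_*\big).$$
Expanding the minors of $zA+\by\bw$ shows that the coefficient of $z^{k-1}$, for $1\le k\le L$, is a sum as in Lemma \ref{L.Minors} with
$$B(I,J)=\sum_{e\in I,\,f\in J}\pm\,y_fw_e\det A_{J\setminus f,\,I\setminus e}.$$
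Each $B(I,J)$ has $k^2$ terms, so $\sum|B(I,J)|^s\le k^2\|\bw\|_s^s\|\by\|_s^s\binom L{k-1}\rho_{n,s}^{k-1}$ by \eqref{eq:Aminors}. Also
\begin{equation}\label{eq:ratio}
\binom L{k-1}\Big/\binom Lk=\frac k{L-k+1}\le\frac{k^2}L.
\end{equation}
This proves \eqref{eq:mom2}. Summing it over the $L$ coordinate vectors $\by$ gives \eqref{eq:mom3}.
\end{proof}

\subsection{Proof of the lemma on zeros}\label{S.ProofZeros}

\begin{proof}[Proof of Lemma \ref{L.Zeros}]
{\em Truncation.} Let $B_n$ be the set of nodes with $\max(N_i,D_i,|C_i|)>\log n$. Then $|B_n|=o(n)$, and $\sum_{i\in B_n}t_i=o(n)$ because $(t_i)$ is UI. Let $\chi_n'$ be the determinant obtained by setting $C_i=0$ on $B_n$. Only the minors of $A$ that involve a node of $B_n$ change. Hence Lemma \ref{L.Minors}, \eqref{eq:maclaurin} and \eqref{eq:ratio} give
$$E\big|[z^k](\chi_n-\chi_n')\big|^s\le(k+1)k^2\rho_{n,s}^{k-1}\,\frac1L\sum_{i\in B_n}t_i.$$
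It follows that $\sup_{|z|\le r}|\chi_n-\chi_n'|\toP0$. The truncation can only enlarge $E_n$ and decrease $\rho_{n,s}$ and $\rho_{n,1}$. We may therefore assume that $N_i,D_i,|C_i|\le\log n$ whenever $C_i\ne0$. Cycles of weight zero are ignored below.

The union of two distinct cycles with a common node has $j$ nodes and at least $j+1$ edges, for some $j$. So, for fixed $k$,
\begin{equation}\label{eq:disjoint}
E\big[\#\{\text{pairs of distinct intersecting cycles of lengths}\le k\}\big]\le(\log n)^{O(1)}/n.
\end{equation}
If there is no such pair, each closed walk of length $k$ and nonzero weight winds around a single cycle. Thus whp
$$\tr(A\Pi)^k=\sum_{\gamma:\,|\gamma|\text{ divides }k}|\gamma|\,C_\gamma^{k/|\gamma|}.$$
If $s>1$, then $\|\bh\|_s^s$ and $\|\bu\|_s^s$ are at most $L(\log n)^{2s}$. By \eqref{eq:mom1} and \eqref{eq:mom2}, every Taylor coefficient of $\bh G(z)\bu/L$ then tends to zero in probability. Taking formal logarithms in \eqref{eq:rankone}, and using $|\av{\bh}|\le\rho_{n,1}=O(1)$, we get
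$$\tr(A\Pi_0)^k=\tr(A\Pi)^k-\av{\bh}^k+o_P(1).$$

{\em Heavy and light cycles.} Call $\gamma$ heavy if $|C_\gamma|r^{|\gamma|}>1$, and light otherwise. By \eqref{eq:cycles}, for large $n$,
\begin{equation}\label{eq:total}
E\Big[\sum_\gamma|\gamma|\big(|C_\gamma|r^{|\gamma|}\big)^s\Big]\le\sum_{k\ge1}(r^s\rho_{n,s})^k\le K.
\end{equation}
Hence the polynomial $p_n(z)=\prod_{\gamma\text{ heavy}}(1-C_\gamma z^{|\gamma|})$ has a tight number of factors and a tight supremum on $|z|\le r$. As formal power series,
\begin{equation}\label{eq:factor}
\chi_n(z)=p_n(z)\exp\Big(-\sum_{k\ge1}\tau_{n,k}\frac{z^k}k\Big),
\end{equation}
where, by the preceding paragraph, for fixed $k$,
$$\tau_{n,k}=\sum_{\gamma\text{ light}:\ |\gamma|\text{ divides }k}|\gamma|\,C_\gamma^{k/|\gamma|}-1(s>1)\av{\bh}^k+o_P(1).$$
Let $\tau'_{n,k}$ be the right side without the $o_P(1)$. We claim that
\begin{equation}\label{eq:tau}
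\limsup_{n\to\infty}E|\tau'_{n,k}|\le Kr^{-k}.
\end{equation}
A light cycle with $k/|\gamma|\ge s$ satisfies $|C_\gamma|^{k/|\gamma|}\le r^{-k}(|C_\gamma|r^{|\gamma|})^s$. By \eqref{eq:total}, these cycles contribute at most $Kr^{-k}$. This proves \eqref{eq:tau} for $s\le1$.

For $s>1$ it remains to compare $\Sigma=\sum_{\gamma\text{ light},\,|\gamma|=k}kC_\gamma$ with $\av{\bh}^k$. The same sum over all cycles of length $k$ has mean
$$\frac1{(L)_k}\sum_{i_1,\dots,i_k\text{ distinct}}\ \prod_{j=1}^kN_{i_j}D_{i_j}C_{i_j}=\av{\bh}^k+o(1).$$
Heavy cycles of length $k$ satisfy $|C_\gamma|\le r^{-k}(|C_\gamma|r^k)^s$, so $|E\Sigma-\av{\bh}^k|\le Kr^{-k}+o(1)$.

To bound the variance, write $\Sigma$ as a sum over all possible cycles, of which there are at most $n^k(\log n)^{O(1)}$. The indicators of two node-disjoint cycles have covariance $1/(L)_{2k}-1/(L)_k^2=O(n^{-2k-1})$, so these pairs contribute $o(1)$. Distinct intersecting pairs also contribute $o(1)$, by \eqref{eq:disjoint} and because there are at most $n^{2k-1}(\log n)^{O(1)}$ of them. Since $s\le2$, \eqref{eq:cycles} bounds the diagonal terms by
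$$k\,E\Big[\sum_{\gamma\text{ light},\,|\gamma|=k}kC_\gamma^2\Big]\le k\,r^{-2k}(r^s\rho_{n,s})^k\le Kr^{-2k}.$$
This proves \eqref{eq:tau}.

{\em Passing to the limit.} By \eqref{eq:mom1} and Montel's theorem, $\chi_n$ and $p_n$ are tight as analytic functions on $|z|<r$. Let $(\chi,p,(\tau_k))$ be any subsequential limit in law of $(\chi_n,p_n,(\tau_{n,k}))$. By \eqref{eq:tau} and Fatou's lemma, $E|\tau_k|\le Kr^{-k}$. So $g(z)=\sum_k\tau_kz^k/k$ is a.s.\ analytic on $|z|<r$. Identity \eqref{eq:factor} passes to the limit coefficient by coefficient, and gives $\chi=pe^{-g}$. Thus $\chi$ and $p$ have the same zeros.

On $E_n$ we have $\min_{\mathcal Z}|p_n|\ge\eta^j$ if there are at most $j$ heavy cycles. If the lemma were false, there would be $j$, $\eps>0$ and $\delta_n\to0$ such that, along a subsequence,
$$P\Big(\min_{\mathcal Z}|p_n|\ge\eta^j,\ \min_{\mathcal Z}|\chi_n|\le\delta_n\Big)\ge\eps.$$
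By the portmanteau theorem, a limit would have $\min_{\mathcal Z}|p|\ge\eta^j$ and $\min_{\mathcal Z}|\chi|=0$ with probability at least $\eps$. This is a contradiction.
\end{proof}

\subsection{Proof of the optimality of the range}\label{S.ProofOptimal}

\begin{proof}[Proof of Proposition \ref{P.Optimal}]
Consider a tree in which all nodes, including the root, have attributes distributed as $(\cN,\cQ,\cC)$. Let $\Lambda_\bi$ be the product of the weights of the strict ancestors of $\bi$. We first show that, for some $m$,
\begin{equation}\label{eq:blowup}
P\Big(\sum_{|\bi|=jm}(\Lambda_\bi^2\wedge1)\to\infty\text{ as }j\to\infty\Big)>0.
\end{equation}
Remove the children of each node unless $\cN_\bi\le l$ and $1/l\le|\cC_\bi|\le l$. The resulting functions $s\mapsto\tilde\rho_s$ are smooth, and they increase to $\rho_s$ as $l\to\infty$. By compactness we can fix $l$ with $\min_{[0,2]}\tilde\rho_s>1$. Let $s_0$ be a minimizer. In the pruned tree,
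$$\kappa_m:=E\Big[\sum_{|\bi|=m}(\Lambda_\bi^2\wedge1)\Big]=\tilde\rho_{s_0}^{\,m}\,E\big[\min(e^{(2-s_0)S_m},e^{-s_0S_m})\big],$$
where $S_m$ is the exponentially tilted random walk. It has bounded steps, and its drift is the derivative of $\log\tilde\rho_s$ at $s_0$. The drift is zero if $0<s_0<2$, nonnegative if $s_0=0$, and nonpositive if $s_0=2$. In each case the last expectation is at least $e^{-o(m)}$, by the law of large numbers. So we can fix $m$ with $\kappa_m>1$.

Treat $m$ generations as one step with weights $\Lambda_\bi^2\wedge1$, and let $Z_j$ be the total weight after $j$ steps. The number of offspring is bounded, and the expected sum of squared weights in one step is at most $\kappa_m<\kappa_m^2$. Hence $Z_j/\kappa_m^j$ is an $L^2$-bounded martingale of mean one, and $Z_j\to\infty$ with positive probability. The sum in \eqref{eq:blowup} is at least $Z_j$, so \eqref{eq:blowup} follows.

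Let $\mathcal L(\xi,\lambda)=\sup_yP(y\le\xi\le y+\lambda)$. The Kolmogorov--Rogozin inequality \cite{E} states that, for independent $\xi_j$ and $0<\lambda_j\le\lambda$,
$$\mathcal L\Big(\sum_j\xi_j,\lambda\Big)\le K\lambda\Big(\sum_j\lambda_j^2\big(1-\mathcal L(\xi_j,\lambda_j)\big)\Big)^{-1/2}$$
with an absolute constant $K$. Suppose $\cX$ is a nonconstant solution, and choose $\lambda$ with $\mathcal L(\cX,\lambda)<1$. By iteration, $\cX$ has the law of $\sum_{|\bi|=jm}\Lambda_\bi\cX_\bi$ plus a function of the tree, where the $\cX_\bi$ are i.i.d.\ copies of $\cX$ independent of the tree. Apply the inequality conditionally on the tree, with $\lambda_\bi=\lambda(|\Lambda_\bi|\wedge1)$ for $\Lambda_\bi\ne0$. On the event in \eqref{eq:blowup}, the conditional probability of any bounded interval tends to zero. Hence $\sup_yP(|\cX|\le y)<1$, which is impossible.
\end{proof}

\subsection{Proof of the uniform convergence}\label{S.ProofUniform}

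From now on $\Pi_*=\Pi_0$.

\begin{proof}[Proof of Theorem \ref{T.Uniform}]
Steps 1--4 show that, for every $\eps_0>0$, the probability that there is no sink and the supremum exceeds $\eps_0$ tends to zero. Step 5 deals with sinks. By continuity it suffices to consider $c<1$.

{\em Step 1: a zero-free disk.} Fix $r>1$ with $r^2\rho_2<1$, and fix $\eps>0$. By \eqref{eq:cycles} there is $l$ such that, for large $n$, with probability at least $1-\eps$ all cycles with $C_\gamma r^{|\gamma|}>1$ have length at most $l$. Choose $r_1\in(1,r)$ with $r_1^l\le3/2$. A cycle that is not a sink has $C_\gamma\le1/2$. So on this event, if there is no sink, $|C_\gamma z^{|\gamma|}|\le\max(3/4,r_1/r)$ for all $\gamma$ and all $|z|\le r_1$. By Lemma \ref{L.Zeros} there is $\delta>0$ such that the event
$$\Omega_n=\Big\{\min_{|z|\le r_1}|\chi_n(z)|\ge\delta\Big\}$$
satisfies $\limsup_nP(\text{no sink},\ \Omega_n^c)\le2\eps$. It is therefore enough to work on $\Omega_n$.

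On $\Omega_n$ the function $G$ is analytic on $|z|\le r_1$. Let $s\in(1,2]$ and $1<r_2\le r_1$, with $r_2^s\rho_s<1$. Cauchy's formula on $|z|=r_2$, Jensen's inequality and \eqref{eq:mom3} give, for large $n$ and all deterministic $\bw$,
\begin{equation}\label{eq:decay}
E\big[1(\Omega_n)\|\bw G_k\|_s^s\big]\le K\,r_2^{-sk}\|\bw\|_s^s,\qquad k\ge0.
\end{equation}

{\em Step 2: the tail of the series.} Suppose $\bv$ has zero sum, and let $v_*$ be the sum of its entries over the inbound stubs of nodes with $D_i=0$. The rows of $A$ at those stubs vanish, and the other rows are probability vectors. Hence $\bv A\Pi_0=\bv A\Pi+(v_*/L)\one$ and $\|\bv A\Pi_0\|_1\le\|\bv\|_1$. So $\|\bw G_k\|_1$ is nonincreasing in $k$, and it is at most $2\|\bw\|_1$.

Split a nonnegative $\bw$ into its entries above and below $r_1^k$. Use the last bound for the first part, and \eqref{eq:decay} with $s=2$, $r_2=r_1$ for the second. This gives
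\begin{equation}\label{eq:split}
\frac1LE\big[1(\Omega_n)\|\bw G_k\|_1\big]\le\frac2L\sum_ew_e1(w_e>r_1^k)+K\,r_1^{-k/2}\av{\bw}^{1/2}.
\end{equation}
For $m\ge1$, the first terms summed over $k\ge m$ are at most $2(L\log r_1)^{-1}\sum_ew_e(\log w_e)1(w_e>r_1^m)$. The two UI hypotheses therefore give
\begin{equation}\label{eq:tail}
\lim_{m\to\infty}\limsup_{n\to\infty}\frac1LE\Big[1(\Omega_n)\sum_{k\ge m}\big(\|\bb G_k\|_1+\|\bh G_k\|_1\big)\Big]=0.
\end{equation}

{\em Step 3: the first terms.} This step uses only Assumption \ref{A.Google}. Let $\bb'=\bb-\beta\one$ and $\bh'=\bh-\rho\one$, and let $\bw$ be either of them. A set of $o(n)$ outbound stubs belongs to $o(n)$ nodes, and these nodes have $o(n)$ inbound stubs and total personalization value $o(n)$. It follows that $\bw$ is UI and that the map $\bv\mapsto\bv A\Pi$ preserves UI. So for fixed $k$, the vector $\bw\tilde G_k$ and its vector of node sums are UI, and the convergence given by Lemma \ref{L.Local} holds in $d_1$. In particular $\av{\bw\tilde G_k}\toP0$, because $\cV_b^{(k)}$ and $\cV_h^{(k)}$ are centered. Now $\bw G_0-\bw\tilde G_0=-\av{\bw}\one$, and
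$$\bw G_k-\bw\tilde G_k=(\bw G_{k-1}-\bw\tilde G_{k-1})A\Pi_0-\av{\bw\tilde G_k}\one.$$
By induction,
\begin{equation}\label{eq:first}
\|\bw G_k-\bw\tilde G_k\|_1=o_P(n),\qquad\av{\bw G_kA}=\av{\bw\tilde G_{k+1}}+o_P(1)\toP0.
\end{equation}
Note also that $\bb'G_k=\bb G_k$ and $\bh'G_k=\bh G_k$.

{\em Step 4: the normalization.} If there is no sink, $\hat\bR(c)=\hat a\bQ+c\hat\bR(c)M$ for some $\hat a>0$. Let $X_e=cC_i\hat R_i(c)$, $\hat x=\av{\bX}\ge0$ and $\bY=\bX\Pi$. As in \eqref{eq:solve}, on $\Omega_n$,
$$\hat R_i(c)=\hat aQ_i+\bY(i),\qquad\bY=\hat x\one+\sum_{k\ge0}c^{k+1}(\hat a\bb+\hat x\bh)G_k.$$
Averaging over $i$ gives $\hat a\av{\bQ}+\hat xL/n=1$, so $\hat a$ and $\hat x$ are bounded. By \eqref{eq:tail} and \eqref{eq:first},
$$\hat x=c\big(\hat a\av{\bb}+\av{\bY A}\big)=c(\hat a\beta+\hat x\rho)+o_P(1)$$
uniformly in $c$. The limiting system for $(\hat a,\hat x)$ has determinant $1-c\rho+c\nu\beta\ge\min(1,\nu\beta)$. Hence $(\hat a,\hat x)-(a_c,x_c)\toP0$ uniformly in $c$.

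Consequently, as $n\to\infty$ and then $m\to\infty$, the vector $\hat\bR(c)$ is approximated in the norm $n^{-1}\|\cdot\|_1$, uniformly in $c$ and in probability, by the vector with entries
$$a_cQ_i+x_cN_i+\sum_{k<m}c^{k+1}\big((a_c\bb'+x_c\bh')\tilde G_k\big)(i).$$
By Step 3, for each $c$ its empirical distribution converges in $d_1$ to the law of the corresponding truncation of $\cR^*(c)$. This convergence is uniform in $c$, since the vector is a finite combination of vectors of norm $O(n)$ with coefficients continuous in $c$. The truncations converge to $\cR^*(c)$ in $L^1$, again uniformly. This proves the claim for graphs without sinks.

{\em Step 5: sinks.} Let $p_n=L^{-1}\sum_{i:D_i=1}N_i$, which converges to a limit less than one. A possible family $\Gamma$ of disjoint sinks with $k$ nodes in all is specified by $k$ nodes of out-degree one, one inbound stub of each, and a pairing of their outbound stubs with the chosen stubs. By Maclaurin's inequality,
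$$\sum_{|\Gamma|=k}P(\Gamma\text{ is present})=\frac{k!\,e_k(N_i:D_i=1)}{(L)_k}\le p_n^k.$$
Let $\mathcal B$ be the event that the supremum in the theorem exceeds $\eps_0$. Summing over the family of all sinks of the graph, which may be empty, we get for any $l$,
$$P(\mathcal B)\le\sum_{k>l}p_n^k+\frac1{1-p_n}\max_{|\Gamma|\le l}P(\mathcal B,\text{ no other sink}\mid\Gamma\text{ is present}).$$
Given that $\Gamma$ is present, deleting its edges leaves a DCM in which the nodes of $\Gamma$ have degrees $(N_i-1,0)$. For any choice of $\Gamma=\Gamma_n$ with $|\Gamma_n|\le l$, these reduced sequences satisfy the hypotheses with the same limit. Outside $\Gamma$, the deletion does not change $\bQ(I-cM)^{-1}$.

Steps 1--4 apply to the reduced graph on the event that it has no sink. The family $\{\cR^*(c)\}$ is compact in $L^1$, so on this event the nodes of $\Gamma$ have total normalized rank $o_P(n)$ in the reduced graph, uniformly in $c$. Setting these entries to zero and rescaling thus changes the empirical distribution by $o_P(1)$ in $d_1$. Hence the maximum above tends to zero. Letting $l\to\infty$ completes the proof.
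\end{proof}

\subsection{Proof of the condensation formula}\label{S.ProofCond}

\begin{proof}[Proof of Theorem \ref{T.Cond}]
Let $\mu_0(i)=N_i/L$ and $\mu_t=\mu_0M^t$. Let $\xi$ be a node with law $\mu_0$, and put
$$Z=\frac{\log N_\xi}H,\qquad\sigma_n(a,t)=\int_a^{a\vee t}P(Z>y)\,dy,\qquad t_*=\lceil10\log n\rceil,\qquad T=T_n\wedge t_*.$$
Then $T\to\infty$ in probability, $Z\le t_*$ for large $n$, and $Z$ converges in law to a variable $Z_\infty$ with mean $E[\cN_0\log\cN_0]/(\nu H)$. We have
\begin{equation}\label{eq:thetaapprox}
\lim_{\kappa\to1}\limsup_{a\to\infty}\limsup_{n\to\infty}\big|E[e^{-\kappa\sigma_n(a,T)}]-\theta_n\big|=0.
\end{equation}
Indeed, if $E[Z_\infty]=\infty$, then $\sigma_n(a,T)\to\infty$ in probability. Otherwise $\theta_n=E[\theta_n(T)]$, the $\theta_n(t)$ are bounded, and
$$\sigma_n(a,t)=-\log\theta_n(t)+E[Z_\infty]-E[Z\wedge a],\qquad t\ge a.$$
It remains to note that $\sup_{\sigma\ge0}|e^{-\kappa\sigma}-e^{-\sigma}|\to0$ as $\kappa\to1$.

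{\em Step 1: reduction to times up to $t_*$.} Here $\rho_2\le1/2$ and $C_\gamma\le2^{-|\gamma|}$. In Section \ref{S.ProofUniform} we may therefore take $r=1.4$ and $r_1=1.3$, and Lemma \ref{L.Zeros} shows that $\liminf_nP(\Omega_n)\to1$ as $\delta\downarrow0$. The bounds \eqref{eq:decay} and \eqref{eq:split} remain valid, since they do not use the $x\log x$ conditions.

Let $\by_k=\one(A\Pi)^k$, so that $\mu_k(i)=\by_k(i)/L$. As $A$ is stochastic, it preserves zero sums, and
\begin{equation}\label{eq:decomp}
\bw\tilde G_k=\av{\bw}\by_k+\bw G_k\qquad\text{for every }\bw.
\end{equation}
Taking $\bw=\bh$ gives $\by_{k+1}-\by_k=\bh G_k$. Since $\|\bh\|_2\le L$, \eqref{eq:decay} yields
$$\sum_{k\ge t_*}\|\mu_{k+1}-\mu_k\|_1=O_P\big(1.3^{-t_*}\sqrt L\big)=o_P(1).$$
Let $\mathbf q=\bQ/\|\bQ\|_1$. Taking $\bw=\bb$ gives $\|\mathbf qM^{t+1}-\mu_t\|_1\le\|\bb G_m\|_1/\|\bQ\|_1$ for $t\ge m$. By \eqref{eq:split}, this is small in probability when $m$ is large. Now $\hat\bR(c)/n=(1-c)\sum_tc^t\mathbf qM^t$ for $c<1$, and $\hat\bR(1)$ is the limit. Hence
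\begin{equation}\label{eq:pi}
\big\|\hat\bR(c_n)/n-\pi\big\|_1\toP0,\qquad\text{where }\pi=\sum_tP(T=t)\mu_t.
\end{equation}

{\em Step 2: at least a fraction $\theta_n$ is spread out.} Fix $\eps\in(0,1/4)$. Let $\bw_k$ be $\bh$ with its entries above $e^{(1-\eps)Hk}$ set to zero. Then $\av{\bw_k}=1-p_k$, where $0\le p_k\le P(Z>(1-\eps)k)$. By \eqref{eq:decomp}, entrywise,
$$\by_{k+1}=\bh\tilde G_k\ge\bw_k\tilde G_k=(1-p_k)\by_k+\bw_kG_k.$$
Therefore, for $t\ge m$,
\begin{equation}\label{eq:lower}
\by_t\ge\by_m\prod_{k=m}^{t-1}(1-p_k)-\sum_{k\ge m}|\bw_kG_k|.
\end{equation}
As $s\downarrow1$ we have $\rho_s=E[\cN_0\cD_0^{1-s}]/\nu=1-(s-1)H+o(s-1)$. So, for a fixed $s$ close enough to $1$, we may apply \eqref{eq:decay} with $r_2^s=e^{(s-1)(1-\eps/2)H}$. Since $\|\bw_k\|_s^s\le Le^{(s-1)(1-\eps)Hk}$, H\"older's inequality gives
$$\frac1LE\big[1(\Omega_n)\|\bw_kG_k\|_1\big]\le Ke^{-(s-1)\eps Hk/(2s)}.$$
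The last sum in \eqref{eq:lower} is thus negligible as $m\to\infty$.

For large $m$ we have $p_k\le\eps$ for all $k\ge m$, and $\sum_{k=m}^{t-1}p_k\le\sigma_n(m/2,t)/(1-\eps)$. The product in \eqref{eq:lower} is then at least $\exp\{-\sigma_n(m/2,t)/(1-\eps)^2\}$. Average over $T$, use \eqref{eq:thetaapprox}, and let $\eps\downarrow0$. We obtain
\begin{equation}\label{eq:bulk}
\lim_{m\to\infty}\limsup_{n\to\infty}E\big\|(\theta_n\mu_m-\pi)^+\big\|_1=0.
\end{equation}

{\em Step 3: at least a fraction $1-\theta_n$ condenses.} Fix $\eps\in(0,1/4)$ and $m$, and let $\alpha=(1+\eps)/(1+2\eps)<1$. We use the device, as in \cite{BCS}, of generating the pairing along the path of the random walk.

Let $S'$ be the set of nodes $i$ such that, given the graph, the walk from $i$ returns to $i$ within $t_*$ steps with probability at least $t_*^{-2}$. A first return to $i$ requires a new pairing with an inbound stub of $i$. So the return probability has mean at most $t_*N_i/(L-t_*)$, and $E|S'|\le2t_*^3$ for large $n$. By the Markov property, the probability that a walk of length $t_*$ visits some node outside $S'$ twice is at most $1/t_*$.

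The probability of a directed path is the product of $1/D_i$ over all its nodes except the last. Let $S$ be the set of endpoints of
\begin{itemize}
\item paths that start at a node $i$ with $N_i\ge e^{Hm}$ and have probability at least $N_i^{-\alpha}$, and
\item paths that start in $S'$ and have probability at least $L^{-(1+\alpha)/2}$.
\end{itemize}
From a given node there are at most $y(1+\log_2y)$ paths of probability at least $1/y$, because their lengths are at most $\log_2y$ and there are at most $y$ of each length. Hence
\begin{equation}\label{eq:size}
E|S|\le L\sup_{y\ge e^{Hm}}y^{\alpha-1}(1+\log_2y)+o(n).
\end{equation}

Fix $t\in[2m,t_*]$. Let $F_0,\dots,F_t$ be i.i.d.\ uniform inbound stubs, and let $\xi_0,\dots,\xi_t$ be their nodes. Generate a walk $I_0=\xi_0,I_1,\dots,I_t$ together with the graph. If the outbound stub chosen at step $j$ is unpaired, pair it with $F_j$, resampling if $F_j$ is already in use. Then $E[\mu_t(S)]=P(I_t\in S)$.

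The following three properties hold whp, uniformly in $t$.
\begin{enumerate}
\item[(i)] The $F_j$ are distinct. Then every visited node is one of the $\xi_j$, and $I_j=\xi_j$ whenever $I_j$ is visited for the first time at step $j$.
\item[(ii)] Every node visited twice lies in $S'$.
\item[(iii)] $D_{\xi_j}\le L^{(1-\alpha)/2}$ for all $j$.
\end{enumerate}
For (iii) we use that $t=O(\log n)$ and that $\log D_\xi$ is uniformly integrable. Next consider the property
\begin{enumerate}
\item[(iv)] $\sum_{j=1}^k\log D_{\xi_{t-j}}\le(1+\eps)Hk$ for all $k\in[m,t]$.
\end{enumerate}
By Doob's inequality for the reverse martingale of averages, (iv) fails with probability at most
$$(\eps H)^{-1}E\Big|\frac1m\sum_{j=1}^m\log D_{\xi_j}-H\Big|.$$
This tends to zero as $n\to\infty$ and then $m\to\infty$. Finally, consider
\begin{enumerate}
\item[(v)] $\log N_{\xi_{t-k}}\ge(1+2\eps)Hk$ for some $k\in[m,t]$.
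\end{enumerate}
By independence, (v) fails with probability at most
$$\exp\Big\{-\sum_{k=m}^tP\big(Z\ge(1+2\eps)k\big)\Big\}\le\exp\Big\{-\frac{\sigma_n(2m,t)}{1+2\eps}\Big\}.$$

Properties (i)--(v) imply $I_t\in S$. Indeed, take $k$ as in (v) and let $N=N_{\xi_{t-k}}\ge e^{Hm}$. By (iv), $\prod_{j=1}^kD_{\xi_{t-j}}\le N^\alpha\le L^\alpha$. If $I_{t-k},\dots,I_{t-1}$ are all first visits, the path from $I_{t-k}$ to $I_t$ is of the first kind in the definition of $S$. Otherwise, let $I_j$ be the last of them that is not a first visit. Then $I_j\in S'$, and the path from $I_j$ to $I_t$ has probability at least $L^{-(1-\alpha)/2}L^{-\alpha}$, so it is of the second kind.

The set $S$ does not depend on $t$, so we can average over $T$. Let $n\to\infty$, then $m\to\infty$, then $\eps\downarrow0$. By \eqref{eq:thetaapprox}, \eqref{eq:size} and a diagonal argument, there are sets $S_n$ with
\begin{equation}\label{eq:cond}
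E|S_n|=o(n),\qquad E[\pi(S_n)]\ge1-\theta_n-o(1).
\end{equation}

{\em Step 4: conclusion.} Let $\Delta=\pi-\theta_n\mu_m$, a signed measure of total mass $1-\theta_n$. By Step 3 of Section \ref{S.ProofUniform}, $n\mu_m$ is UI, so $E[\mu_m(S_n)]\to0$. Then \eqref{eq:cond} gives $E[\Delta(S_n^c)]\le o(1)$. Since $\sum_{i\notin S_n}|\Delta_i|\le\Delta(S_n^c)+2\|\Delta^-\|_1$, it follows from \eqref{eq:bulk} that
$$\lim_{m\to\infty}\limsup_{n\to\infty}E\Big[\sum_{i\notin S_n}|\pi(i)-\theta_n\mu_m(i)|\Big]=0.$$
Hence $\pi(S_n)=1-\theta_n+o_P(1)$, and $\emp(n\pi)$ is approximated in the L\'evy distance by $\emp(\theta_nn\mu_m)$.

If $E[\cN_0\log\cN_0]=\infty$, then $\theta_n=0$ and \eqref{eq:pi} finishes the proof. Otherwise we use $\by_m=\one+\sum_{k<m}\bh'\tilde G_k$. By Lemma \ref{L.Local}, $\emp(n\mu_m)$ converges to the law of
$$\frac1\nu\sum_{j=1}^{\cN_0}\Big(1+\sum_{k<m}\cV_{h,j}^{(k)}\Big),$$
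which tends to $\cR^*(1)$ in $L^1$ as $m\to\infty$. Since $\theta_n$ is bounded, the theorem follows from \eqref{eq:pi}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} G.~Alsmeyer and M.~Meiners. Fixed points of the smoothing transform: two-sided solutions. {\em Probab. Theory Relat. Fields}, 155:165--199, 2013.

\bibitem{vBE} B.~von Bahr and C.-G.~Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. {\em Ann. Math. Statist.}, 36:299--303, 1965.

\bibitem{B} J.~D.~Biggins. Martingale convergence in the branching random walk. {\em J. Appl. Probab.}, 14:25--37, 1977.

\bibitem{BSV} P.~Boldi, M.~Santini and S.~Vigna. PageRank as a function of the damping factor. In {\em Proceedings of WWW 2005}, pages 557--566, 2005.

\bibitem{BCS} C.~Bordenave, P.~Caputo and J.~Salez. Random walk on sparse random digraphs. {\em Probab. Theory Relat. Fields}, 170, 2018. arXiv:1508.06600.

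\bibitem{BCG} C.~Bordenave, D.~Chafa\"\i\ and D.~Garc\'\i a-Zelada. Convergence of the spectral radius of a random matrix through its characteristic polynomial. {\em Probab. Theory Relat. Fields}, 182, 2022.

\bibitem{BZ} C.~Bordenave and Y.~Zhu. A second eigenvalue lower bound for the directed configuration model. arXiv:2611.07104, 2026.

\bibitem{BP} S.~Brin and L.~Page. The anatomy of a large-scale hypertextual Web search engine. {\em Comput. Networks ISDN Systems}, 30:107--117, 1998.

\bibitem{CCPQ} X.~S.~Cai, P.~Caputo, G.~Perarnau and M.~Quattropani. Rankings in directed configuration models with heavy tailed in-degrees. {\em Ann. Appl. Probab.}, 33, 2023. arXiv:2104.08389.

\bibitem{CQ} P.~Caputo and M.~Quattropani. Mixing time of PageRank surfers on sparse random digraphs. {\em Random Structures Algorithms}, 59, 2021. arXiv:1905.04993.

\bibitem{CLO} N.~Chen, N.~Litvak and M.~Olvera-Cravioto. Ranking algorithms on directed configuration networks. arXiv:1409.7443, 2014. Published as: Generalized PageRank on directed configuration networks. {\em Random Structures Algorithms}, 51:237--274, 2017.

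\bibitem{C1} S.~Coste. The spectral gap of sparse random digraphs. {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 57, 2021.

\bibitem{C2} S.~Coste. Sparse matrices: convergence of the characteristic polynomial seen from infinity. {\em Electron. J. Probab.}, 28, 2023.

\bibitem{CLZ} S.~Coste, G.~Lambert and Y.~Zhu. The characteristic polynomial of sums of random permutations and regular digraphs. {\em Int. Math. Res. Not.}, 2024. arXiv:2204.00524.

\bibitem{E} C.-G.~Esseen. On the Kolmogorov--Rogozin inequality for the concentration function. {\em Z. Wahrsch. Verw. Gebiete}, 5:210--216, 1966.

\bibitem{FLO} N.~Fraiman, T.-C.~Lin and M.~Olvera-Cravioto. Stochastic recursions on directed random graphs. arXiv:2010.09596.

\bibitem{FH} W.~Fulton and J.~Harris. {\em Representation Theory: A First Course}. Springer, 1991.

\bibitem{GHL} A.~Garavaglia, R.~van der Hofstad and N.~Litvak. Local weak convergence for PageRank. {\em Ann. Appl. Probab.}, 30, 2020. arXiv:1803.06146.

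\bibitem{HPS} C.~Hall, D.~Puder and W.~F.~Sawin. Ramanujan coverings of graphs. {\em Adv. Math.}, 323:367--410, 2018.

\bibitem{LO} J.~Lee and M.~Olvera-Cravioto. PageRank on inhomogeneous random digraphs. {\em Stochastic Process. Appl.}, 130, 2020. arXiv:1707.02492.

\bibitem{O} M.~Olvera-Cravioto. PageRank's behavior under degree correlations. {\em Ann. Appl. Probab.}, 31, 2021. arXiv:1909.09744.

\end{thebibliography}

\end{document}
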